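\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\HD}{\dim_H}
\newcommand{\PD}{\dim_P}
\newcommand{\up}{\ell^\sharp}
\newcommand{\lo}{\ell^\flat}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

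\begin{document}
\title[A short proof of the variational principle]{A short proof of the variational principle in the parametric geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K55, 11J13 (primary), 11H06, 28A78, 37A17 (secondary)}
\keywords{Successive minima, templates, Hausdorff dimension, packing dimension, singular matrices, Schubert cells}

\begin{abstract}
The variational principle of Das, Fishman, Simmons and Urba\'nski gives the Hausdorff and packing dimensions of the set of $m\times n$ matrices whose successive minima follow a prescribed family of templates. We give a short, elementary proof of its uniform version. The lower bound comes from a Cantor construction with a single time scale, whose errors are controlled by the strict concavity of $q\mapsto q(m+n-q)$. The upper bound comes from counting cubes. No games, determinacy, semialgebraic geometry, or correction of templates along the orbit are needed. The proof removes the Borel hypothesis, and shows that an error $\epsilon$ in dimension costs only $O(1/\epsilon)$ in distance to the template.
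\end{abstract}
\maketitle
\tableofcontents

\part{Introduction}

\section{Readers' guide}

The result proved here is Theorem \ref{thm:VP}, the uniform variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. Section \ref{sec:VP} states it and compares our proof with the earlier ones. The whole proof is in Part \ref{part:proof}. Its two halves, Sections \ref{sec:lower} and \ref{sec:upper}, rest on the three lemmas of Section \ref{sec:prelim} and can be read in either order. Part \ref{part:sing} deduces the best known application, the dimension of the set of singular matrices. Nothing else depends on that part.

\section{Conventions and notation}

\begin{convention}
Fix $m,n\geq 1$, and put $d=m+n$ and $\kappa=\frac1m+\frac1n$. Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $m$ and $n$, unless stated otherwise. Vectors carry the Euclidean norm and matrices the operator norm.
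\end{convention}

\begin{convention}
Write $v=(v^+,v^-)\in\R^m\times\R^n$ and $\LL=\{0\}\times\R^n$. For $t\in\R$ and an $m\times n$ matrix $A$, put
\[
g_tv=(e^{t/m}v^+,e^{-t/n}v^-),\qquad u_Av=(v^++Av^-,v^-).
\]
These maps satisfy
\begin{equation}\label{eq:comm}
g_tu_A=u_X\,g_tu_{A'},\qquad\text{where } X=e^{\kappa t}(A-A').
\end{equation}
\end{convention}

\begin{convention}
A lattice $\Lambda$ has covolume $\|\Lambda\|$ and successive minima $\lambda_i(\Lambda)$. A subspace $U$ is \emph{$\Lambda$-rational} if it is spanned by vectors of $\Lambda$. We then write $\|U\|$ for the covolume of $U\cap\Lambda$ in $U$, with $\|\{0\}\|=1$. A \emph{flag} is a chain $V=(V_0\subset\dots\subset V_d)$ with $\dim V_q=q$. Given a $\Lambda$-rational flag and $p<r$, let $\Lambda_{p,r}$ be the orthogonal projection of $\Lambda\cap V_r$ to $V_r\cap V_p^\perp$. It is a lattice of covolume $\|V_r\|/\|V_p\|$.
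\end{convention}

\begin{convention}
Part \ref{part:proof} uses the following textbook facts \cite{Cassels,Falconer}.
\begin{itemize}
\item A lattice $\Gamma$ of rank $r\leq d$ satisfies $\lambda_1(\Gamma)\cdots\lambda_r(\Gamma)\asymp\|\Gamma\|$ (Minkowski's second theorem). Every point of its span is within $r\lambda_r(\Gamma)$ of $\Gamma$.
\item Let $\mu$ be a probability measure on a compact set in Euclidean space. If at every point $x$ of the set the lower (resp.\ upper) limit of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$ is at least $s$, then the set has Hausdorff (resp.\ packing) dimension at least $s$ (the mass distribution principle).
\item Packing dimension is countably stable and is at most upper box dimension.
\end{itemize}
We write $\HD$ and $\PD$ for the two dimensions. The dimensions and the supremum of the empty set are $-\infty$.
\end{convention}

\section{Statements of main results}

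The \emph{successive minima function} of an $m\times n$ matrix $A$ is
\[
\hh_A=(h_1,\dots,h_d):[0,\infty)\to\R^d,\qquad h_i(t)=\log\lambda_i(g_tu_A\Z^d).
\]
It depends only on $A$ modulo integer matrices, and each $h_i$ is $1$-Lipschitz. Many Diophantine properties of $A$ can be read from it. For instance, Dani \cite[Theorem 2.14]{Dani} showed that $A$ is \emph{singular} in Khintchine's sense exactly when $h_1(t)\to-\infty$.

The Hausdorff dimension of the set of singular matrices was found by Cheung \cite{Cheung} for $(m,n)=(2,1)$, and by Cheung and Chevallier \cite{CC} for $n=1$. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} proved an upper bound in general and conjectured that it is sharp. This was confirmed in \cite{DFSU}.

\begin{theorem}[{\cite[Theorem 3.1]{DFSU}}]\label{thm:sing}
If $d\geq3$, then the set of singular $m\times n$ matrices has Hausdorff and packing dimension $mn-mn/d$.
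\end{theorem}

Like the other dimension formulas of \cite{DFSU}, and later ones such as those of \cite{Mirzadeh1}, this is a consequence of the general theorem stated next.

\section{The variational principle}\label{sec:VP}

\subsection{Templates and contraction rates}
When $m=1$ or $n=1$, Schmidt and Summerer \cite{SS} and Roy \cite{Roy} described the functions $\hh_A$ up to bounded error. The following two definitions, from \cite{DFSU}, extend that description and make it quantitative. Capital letters denote partial sums: $F_q=f_1+\dots+f_q$ and $H_q=h_1+\dots+h_q$.

\begin{definition}
A \emph{template} is a continuous map $\ff:[0,\infty)\to\R^d$, piecewise linear with locally finitely many corners, such that:
\begin{itemize}
\item[(I)] $f_1\leq\dots\leq f_d$;
\item[(II)] all slopes of each $f_i$ lie in $[-\frac1n,\frac1m]$;
\item[(III)] for $0\leq q\leq d$, on any interval where $f_q<f_{q+1}$, the function $F_q$ is convex and each of its slopes equals $\kappa L-q/n$ for an integer $L$ with $0\leq L\leq m$ and $0\leq q-L\leq n$.
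\end{itemize}
Here $f_0=-\infty$ and $f_{d+1}=+\infty$, so $F_d$ is constant. The template is \emph{balanced} if $F_d=0$. The set of templates is denoted $\TT$.
\end{definition}

It is convenient to express the contraction rate through lattice paths. A \emph{path} is a function $\ell:\{0,\dots,d\}\to\Z$ with $\ell(0)=0$, $\ell(d)=m$, and increments in $\{0,1\}$. Let $S_+$ be the set of $i$ with $\ell(i)>\ell(i-1)$, and $S_-$ its complement in $\{1,\dots,d\}$. Put
\[
\delta(\ell)=\#\{(i,j)\in S_+\times S_-:i<j\}=\sum_{j\in S_-}\ell(j)=\sum_{q=1}^d\ell(q)-\frac{m(m+1)}2.
\]
The last expression shows that $\delta$ is increasing for the pointwise order on paths.

\begin{definition}\label{def:rate}
Let $\ff$ be a template and $t\geq0$. An index $q$ is a \emph{gap at $t$} if $f_q<f_{q+1}$ immediately to the right of $t$. Write the right derivative of $F_q$ at $t$ as $\kappa L(q)-q/n$; this defines an integer $L(q)=L(\ff,t,q)$ for each gap. For consecutive gaps $p<r$, condition (II) says that $0\leq L(r)-L(p)\leq r-p$. So there is a largest and a smallest path that agree with $L$ at the gaps. For $p\leq q\leq r$ they are
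\begin{equation}\label{eq:paths}
\up_t(q)=\min\big(L(p)+q-p,\;L(r)\big),\qquad
\lo_t(q)=\max\big(L(p),\;L(r)-r+q\big).
\end{equation}
The \emph{contraction rate} is $\delta(\ff,t)=\delta(\up_t)$. Let $\underline\delta(\ff)$ and $\overline\delta(\ff)$ be the lower and upper limits, as $T\to\infty$, of
\[
\Delta(\ff,T)=\frac1T\int_0^T\delta(\ff,t)\,dt.
\]
\end{definition}

This agrees with \cite[Definition 4.5]{DFSU}, since between consecutive gaps $\up_t$ puts the elements of $S_+$ first. By \eqref{eq:paths}, every path $\ell$ satisfies
\begin{equation}\label{eq:extremal}
\ell\leq L\text{ at all gaps}\ \Longrightarrow\ \ell\leq\up_t,\qquad
\ell\geq L\text{ at all gaps}\ \Longrightarrow\ \ell\geq\lo_t.
\end{equation}

\subsection{The theorem}
For a collection $\cS$ of maps $[0,\infty)\to\R^d$, let $\DD(\cS)=\{A:\hh_A\in\cS\}$. Let $\NN(\cS,C)$ be the set of maps at uniform distance at most $C$ from some member of $\cS$.

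\begin{theorem}[Uniform variational principle; cf.\ {\cite[Theorem 4.7]{DFSU}}]\label{thm:VP}
There is a constant $c=c(m,n)$ such that the following hold for $0<\epsilon\leq1$ and $C=c/\epsilon$.
\begin{itemize}
\item[(i)] For every template $\ff$, the set $D=\DD\big(\NN(\{\ff\},\,C+c\|\ff(0)\|)\big)$ is nonempty, and
\[
\HD D\geq\underline\delta(\ff)-\epsilon,\qquad \PD D\geq\overline\delta(\ff)-\epsilon.
\]
\item[(ii)] For every collection $\cS$,
\[
\HD\DD(\cS)\leq\sup_{\ff\in\NN(\cS,C)\cap\TT}\underline\delta(\ff)+\epsilon,\qquad
\PD\DD(\cS)\leq\sup_{\ff\in\NN(\cS,C)\cap\TT}\overline\delta(\ff)+\epsilon.
\]
\end{itemize}
\end{theorem}

\begin{remark*}
In \cite{DFSU}, the dependence of $C$ on $\epsilon$ is not specified, $\cS$ is Borel, and the term $c\|\ff(0)\|$ does not appear. That term, or a normalization such as $\ff(0)=0$, is necessary: $\hh_A(0)$ is bounded independently of $A$, whereas $\ff(0)$ can be arbitrarily large.
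\end{remark*}

In particular, every template is at bounded distance from some $\hh_A$, and conversely. Letting $\epsilon\to0$ gives the form in which the principle is usually applied.

\begin{corollary}[cf.\ {\cite[Theorem 4.6]{DFSU}}]\label{cor:VP}
If $\NN(\cS,C)=\cS$ for all $C>0$, then
\[
\HD\DD(\cS)=\sup_{\ff\in\cS\cap\TT}\underline\delta(\ff),\qquad
\PD\DD(\cS)=\sup_{\ff\in\cS\cap\TT}\overline\delta(\ff).
\]
\end{corollary}

\subsection{Relation to earlier proofs}
The proof in \cite{DFSU} first characterizes both dimensions by a game, using Borel determinacy. For the lower bound, the template is altered so that its splits, merges and transfers occur at different times. A strategy then follows it over many short turns, with an error that grows at each corner. To keep the error bounded, the template is repeatedly perturbed to match the orbit, and a further induction bounds the perturbations. The only other proof we know is that of Solan \cite{Solan}, which treats Hausdorff dimension for general diagonal flows and also goes through the game.

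Our main simplification is to use one time scale $\tau$. We make the template linear on each interval $[k\tau,(k+1)\tau]$ and cross that interval in a single step. For large $\tau$, a first moment count shows that each block of equal coordinates that contains both expanding and contracting directions can be returned to a fixed compact set of lattices. This set does not depend on the error bound assumed at the start of the step. Hence the error in the covolume of a new subspace is an average of two existing errors, plus a constant, and a concave barrier bounds all errors at once. The template is never corrected. Its corners need not be of separate types either: the one inequality \eqref{eq:coherent} is enough. For the upper bound, we count cubes by means of a compact manifold of orthonormal frames.

Several ingredients are adapted from \cite{DFSU}, and are proved again here:
\begin{itemize}
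\item building templates as convex hulls, after moving corners to the left and adding a multiple of $q(d-q)$;
\item following rational flags that meet $\LL$ in prescribed dimensions, parametrizing the choices by triangular matrices, and creating subspaces by rounding to lattice points;
\item the blocks of \S\ref{sub:step} (called intervals of mixing there), and the fact that a subspace accumulates no error while it stays in the flag;
\item deriving the upper bound from the dimension of a Schubert variety.
\end{itemize}
Convex polygons of covolumes appear in Grayson's reduction theory \cite{Grayson} and are central to \cite{Solan}. Building Cantor sets from long orbit segments that return to a compact set is an idea of Kleinbock and Margulis \cite{KM}; see \cite{Mirzadeh2} for a recent use with cusp excursions. Mor \cite{Mor} bounds entropy through a coding of orbits by positions of flags, related to the coding in Section \ref{sec:upper}.

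\part{Singular matrices from the variational principle}\label{part:sing}

\section{Proof of Theorem \ref{thm:sing}}

This deduction condenses the one in \cite{DFSU}, with the same potential function and the same kind of template. We apply Corollary \ref{cor:VP} to $\cS=\{\ff:f_1\to-\infty\}$. After subtracting constants, it is enough to consider balanced templates. For these, $\ff\mapsto(-f_d,\dots,-f_1)$ exchanges $m$ and $n$, and preserves both the contraction rate and membership in $\cS$.

\emph{Upper bound.} Let $\Phi=\frac{mn}d\max(-mf_1,nf_d)\geq0$. We claim that
\begin{equation}\label{eq:potential}
\Phi'(t)\leq mn-mn/d-\delta(\ff,t)
\end{equation}
for almost every $t$ with $\ff(t)\neq0$. By symmetry, suppose that $-mf_1\geq nf_d$ near $t$. Let $q$ be the least positive gap, $L=L(q)$ and $N=q-L$. From $0\leq qf_1+(d-q)f_d$ we get $q\leq m$. Since $qf_1'=q/m-\kappa N$, we have $\Phi'=mN/q-mn/d$. If $N\geq1$, then $q(m-L)\geq q(m-q+1)\geq m$. So in all cases
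\[
mN/q\leq N(m-L)\leq mn-\delta(\ff,t),
\]
where the last step counts the pairs $(i,j)\in S_+\times S_-$ with $j\leq q<i$. This proves \eqref{eq:potential}. Integrating it gives $\overline\delta(\ff)\leq mn-mn/d$ for $\ff\in\cS$.

\emph{Lower bound.} By symmetry assume $n\geq m$, so $n\geq2$. For large $k$, parametrize $[k^3,(k+1)^3]$ by $s\in[0,T]$, where $T=(k+1)^3-k^3$, and put
\begin{gather*}
x=-k+\max\Big(-\frac sn,\ \frac{s-T}m-1\Big),\qquad
y=-k+\min\Big(\frac sm,\ \frac{T-s}n-1\Big),\\
f_1=x,\qquad f_2=\min\Big(y,\ \frac{-x}{d-1}\Big),\qquad f_3=\dots=f_d=-\frac{f_1+f_2}{d-2}.
\end{gather*}
The corner of $x$ is at $a=nT/d+O(1)$, and that of $y$ is at some $b<a$ with $b\asymp T$. The function $\psi=y+x/(d-1)$ is negative and $O(k)$ at both ends. Its slope is positive on $[0,b]$ and negative on $[b,a]$. On $[a,T]$ the slope is negative if $m\geq2$ and zero if $m=1$. Thus $\{f_2=f_3\}=\{\psi\geq0\}$ is an interval around $b$. It starts at $O(k)$, and ends at $T-O(k)$ if $m\geq2$ and at $a-O(k)$ if $m=1$.

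Concatenate these pieces and translate time to start at $0$. Conditions (I) and (II) are immediate. We have $f_1=f_2$ at the junctions, and $F_1$ is convex between them. On each maximal interval where $f_2<f_3$, the slope of $F_2$ is $\frac1m-\frac1n$, possibly preceded by $-\frac2n$. So $\ff$ is a template in $\cS$. Outside a set of measure $O(k)$, its contraction rate is $mn-m$ on $[0,a]$ and $mn$ on $[a,T]$. Hence $\underline\delta(\ff)=mn-mn/d$. \qed

\part{Proof of the variational principle}\label{part:proof}

\section{Preliminaries}\label{sec:prelim}

The first lemma reads off successive minima from a flag.

\begin{lemma}\label{lem:minima}
Let $\Gamma$ be a lattice of rank $r\leq d$ and $V$ a $\Gamma$-rational flag in its span. Suppose that $x_1\leq\dots\leq x_r$ and that $\big|\log(\|V_i\|/\|V_{i-1}\|)-x_i\big|\leq B$ for all $i$. Then $\log\lambda_i(\Gamma)=x_i+O(B+1)$.
\end{lemma}
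\begin{proof}
Among $i$ independent lattice vectors, one lies in $V_j\setminus V_{j-1}$ for some $j\geq i$. Its length is at least $\|V_j\|/\|V_{j-1}\|$. Hence $\log\lambda_i\geq x_i-B$. The upper bounds follow, because Minkowski's theorem gives $\sum\log\lambda_i=\sum x_i+O(B+1)$.
\end{proof}

The second describes the growth of a subspace. For $U\subset\R^d$ of dimension $q$, let $J_U(t)$ be the factor by which $g_t$ multiplies $q$-dimensional volume on $U$. Define $L_U(t)$ by letting $q-L_U(t)$ be the largest dimension of a subspace of $U$ on which the quadratic form
\[
e^{2\kappa t}\|v^+\|^2-\|v^-\|^2
\]
is negative definite.

\begin{lemma}\label{lem:growth}
The function $L_U$ is nondecreasing and right continuous. If $U\subset U'$, then $0\leq L_{U'}-L_U\leq\dim U'-\dim U$. For all $t,\sigma\geq0$,
\[
\log J_U(t)=\int_0^t\Big(\kappa L_U(s+\sigma)-\frac qn\Big)\,ds+O(1+\sigma).
\]
\end{lemma}
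\begin{proof}
Restricting a quadratic form from $U'$ to $U$ lowers its negative index by at least $0$ and at most the codimension. This gives the second assertion.

Choose an orthonormal basis $v_1,\dots,v_q$ of $U$ that diagonalizes the form $\|v^+\|^2$. It also diagonalizes $\|v^-\|^2=\|v\|^2-\|v^+\|^2$. Hence $L_U(t)=\#\{i:e^{\kappa t}\|v_i^+\|\geq\|v_i^-\|\}$, which gives the first assertion. Moreover the vectors $g_tv_i$ are orthogonal for every $t$, so
\[
\log J_U(t)=\sum_i\max\Big(\frac tm+\log\|v_i^+\|,\ -\frac tn+\log\|v_i^-\|\Big)+O(1).
\]
The sum has right derivative $\kappa L_U(t)-q/n$, which proves the formula for $\sigma=0$. Shifting by $\sigma$ changes the integral by at most $\kappa q\sigma$.
\end{proof}

The third lemma turns an approximate template into an exact one. Call a template \emph{coherent} if
\begin{equation}\label{eq:coherent}
\lo_{t-}\leq\up_t\qquad\text{for all }t>0,
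\end{equation}
where $\lo_{t-}$ is the value of $\lo_s$ for $s$ slightly less than $t$.

\begin{lemma}\label{lem:hull}
Let $B>0$, and let $\hh:[0,\infty)\to\R^d$ be continuous with $h_1\leq\dots\leq h_d$. Put $I_0=I_d=[0,\infty)$, and $I_q=\{t:h_{q+1}(t)-h_q(t)>B\}$ for $0<q<d$. Suppose that functions $\varphi_q:I_q\to\R$ are given, with $\varphi_0=\varphi_d=0$, such that:
\begin{itemize}
\item[(a)] $|\varphi_q-H_q|\leq B$ on $I_q$;
\item[(b)] on each component of $I_q$, the function $\varphi_q$ is convex and piecewise linear, with right derivative $\kappa L_q(t)-q/n$, where $L_q(t)\in\Z$;
\item[(c)] $0\leq L_r(t)-L_p(t)\leq r-p$ whenever $p<r$ and $t\in I_p\cap I_r$.
\end{itemize}
Then there is a balanced coherent template $\ff=\hh+O(B)$ such that, whenever $q$ is a gap of $\ff$ at $t$, we have $t\in I_q$ and $L(\ff,t,q)=L_q(t)$.
\end{lemma}
\begin{proof}
Extend $\varphi_q$ by $H_q$ outside $I_q$, and put $y_q=\varphi_q+3Bq(d-q)$. For each $t$, let $q\mapsto F_q(t)$ be the greatest convex minorant of $q\mapsto y_q(t)$ on $\{0,\dots,d\}$, and let $f_q=F_q-F_{q-1}$. Then (I) holds and $F_0=F_d=0$. Since $H_q$ is convex in $q$ and $y_q=H_q+O(B)$, we have $\ff=\hh+O(B)$.

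If $0<q<d$ and $F_q(t)=y_q(t)$, then at time $t$
\[
0\leq y_{q-1}-2y_q+y_{q+1}\leq h_{q+1}-h_q+4B-6B,
\]
so $h_{q+1}(t)-h_q(t)\geq2B$. Fix $t_0$ and let $P=\{q:t_0\in I_q\}$. By continuity of $\hh$, for $t$ near $t_0$ the minorant can touch only at indices in $P$. Thus near $t_0$
\begin{equation}\label{eq:hull}
F_q=\min\Big\{\frac{(r-q)y_p+(q-p)y_r}{r-p}\ :\ p,r\in P,\ p\leq q\leq r,\ p<r\Big\}.
\end{equation}
Each $I_p$ is open in $[0,\infty)$, so this shows that $\ff$ is continuous and piecewise linear.

Wherever $f_q<f_{q+1}$, the minorant has a vertex at $q$, so $F_q=y_q$. An interval of such times therefore lies in one component of $I_q$. Now (b) gives (III), the bounds on $L_q$ being (c) with $L_0=0$ and $L_d=m$. All gaps at times near $t_0$ belong to $P$, so we also get the last assertion of the lemma. Condition (II) is then (c) applied to consecutive gaps.

Finally let $t_0>0$. By (c), there is a path $\ell$ with $\ell(q)=L_q(t_0)$ for all $q\in P$. It agrees with $L(\ff,t_0,\cdot)$ at the gaps at $t_0$. For $s$ slightly less than $t_0$, it is at least $L(\ff,s,\cdot)$ at the gaps at $s$, by the convexity in (b). So \eqref{eq:extremal} gives $\lo_{t_0-}\leq\ell\leq\up_{t_0}$.
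\end{proof}

\section{Proof of Theorem \ref{thm:VP}, lower bound}\label{sec:lower}

From now on $\tau$ is a large step length, and
\[
\beta=e^{-\kappa\tau}\leq\tfrac12
\]
is the corresponding change of scale. We first move the corners of the template into $\tau\Z$, then carry out one step, and then iterate.

\subsection{Reduction}

\begin{lemma}\label{lem:reduction}
For every template $\ff$ and every $\tau>0$, there is a coherent template $\tilde\ff$ with $\tilde\ff(0)=0$ and all corners in $\tau\Z$, such that
\[
\tilde\ff=\ff+O(\tau+\|\ff(0)\|)\qquad\text{and}\qquad\delta(\tilde\ff,t)\geq\delta(\ff,t)\text{ for all }t.
\]
\end{lemma}
\begin{proof}
The rescalings $\ff\mapsto s^{-1}\ff(s\,\cdot)$ preserve templates and coherence, and only reparametrize the contraction rate. So it suffices to treat one value of $\tau$, depending on $m$ and $n$.

We apply Lemma \ref{lem:hull} with $\hh=\ff$ and $B=3+\lceil d\|\ff(0)\|\rceil$. Let $0<q<d$. The function $f_{q+1}-f_q$ is $2$-Lipschitz, so it is positive on $[t,t+1]$ when $t\in I_q$. For such $t$ put
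\[
L_q(t)=L(\ff,\lfloor t\rfloor+1,q).
\]
Then (c) holds. By (III), $L_q$ is nondecreasing on each component of $I_q$, and the right derivatives of $F_q$ satisfy
\begin{equation}\label{eq:sandwich}
F_q'(t)\leq\kappa L_q(t)-q/n\leq F_q'(t+1).
\end{equation}
The slopes in (III) lie in $[-1,1]$. So the integral of $F_q'(t+1)-F_q'(t)$ over any subinterval of a component, which telescopes, is at most $2$. On each component we can therefore choose a primitive $\varphi_q$ of $\kappa L_q-q/n$ within $3$ of $F_q$. Its corners are integers, so we can also arrange that all its affine pieces have both coefficients in $\frac1{mn}\Z$. Thus (a) and (b) hold.

Let $\tilde\ff$ be the resulting template. Since $0\notin I_q$ for $0<q<d$, and $\tilde\ff$ is balanced, we have $\tilde\ff(0)=0$. Every gap $q$ of $\tilde\ff$ at $t$ is a gap of $\ff$, and $L(\ff,t,q)\leq L(\tilde\ff,t,q)$ by \eqref{eq:sandwich}. So \eqref{eq:extremal} gives $\delta(\ff,t)\leq\delta(\tilde\ff,t)$.

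Put $N=mn\,d!$. By \eqref{eq:hull}, the affine pieces of each $\tilde F_q$ have coefficients in $\frac1N\Z$ and slopes in $[-1,1]$. Two such lines with different slopes cross at a multiple of $1/(2N)!$. This proves the lemma for $\tau=1/(2N)!$.
\end{proof}

\subsection{A single step}\label{sub:step}
Call a lattice $\Gamma$ of rank $r$ \emph{$K$-round} if $\lambda_1(\Gamma)\geq K^{-1}\|\Gamma\|^{1/r}$. By Minkowski's theorem, every point of its span is then within $O_K(\|\Gamma\|^{1/r})$ of $\Gamma$. The point of the next lemma is that $K_0$ does not depend on $K$.

\begin{lemma}\label{lem:round}
Let $a,b\geq1$ with $a+b\leq d$, and let $\mathcal Y$ be a cube in the space of $a\times b$ matrices. There is $K_0=K_0(\mathcal Y)$ with the following property. If $\Gamma\subset\R^a\times\R^b$ is $K$-round and $\tau$ is large enough in terms of $K$ and $\mathcal Y$, then the lattice
\[
\big\{\big(e^{\tau/m}(x+Yy),\ e^{-\tau/n}y\big):(x,y)\in\Gamma\big\}
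\]
is $K_0$-round for all $Y\in\mathcal Y$ outside a set of relative measure at most $1/(2d)$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $\mathcal Y$. Roundness is invariant under scaling. So we may assume that $\|\Gamma\|=1$, and replace the two exponentials by $P^{1/a}$ and $P^{-1/b}$, where $P^{1/a+1/b}=e^{\kappa\tau}$. Put $\theta=1/K_0\leq1$. If $Y$ is exceptional, then some nonzero $v=(x,y)\in\Gamma$ satisfies
\[
\|x+Yy\|<\theta P^{-1/a},\qquad\|y\|<\theta P^{1/b}.
\]
Since $\|v\|\geq1/K$, for large $\tau$ we have $\|x+Yy\|\leq\|v\|/2$. This forces $\|v\|\asymp\|y\|$, so $\|v\|\leq\rho$ for some $\rho\asymp\theta P^{1/b}$. For a fixed $v$, each row of $Y$ is confined to a slab of width $O(\theta P^{-1/a}/\|v\|)$. The exceptional set thus has relative measure
\[
\lesssim\theta^aP^{-1}\sum_{v\in\Gamma,\ 0<\|v\|\leq\rho}\|v\|^{-a}.
\]
The Voronoi cells of $\Gamma$ have volume $1$ and radius at most some $\rho_0=O_K(1)$. The terms with $\|v\|\leq\rho_0$ contribute $O_K(1)$ to the sum. Every other term is at most $2^a$ times the integral of $\|z\|^{-a}$ over the cell of $v$, and that cell lies in $B(0,2\rho)$. So the sum is $O(\rho^b)+O_K(1)$, and the relative measure is $O(\theta^{a+b})+O_K(P^{-1})$. Choose first $\theta$ small and then $\tau$ large.
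\end{proof}

Measure the distance between $n$-planes in $\R^d$ by the norm of the difference of their orthogonal projections. The map $X\mapsto u_{-X}\LL$ is a chart of the Grassmannian. Fix $\eta=\eta(m,n)>0$ such that every $n$-plane within $3\eta$ of $\LL$ equals $u_{-X}\LL$ with $\|X\|\leq1$.

\begin{definition}
For a flag $V$ and a path $\ell$, let $\Omega(V,\ell)$ be the Schubert variety of $n$-planes $W$ such that
\[
\dim(W\cap V_q)\geq q-\ell(q)\quad\text{for all }q.
\]
The flag is \emph{$\ell$-adapted} if $\Omega(V,\ell)$ contains a plane within $\eta$ of $\LL$. It is then also $\ell'$-adapted for every $\ell'\geq\ell$.
\end{definition}

We recall the usual coordinates on $\Omega(E,\ell)$, where $E_q=\spn(e_1,\dots,e_q)$. Let $\mathcal Z_\ell\cong\R^{\delta(\ell)}$ be the space of $d\times d$ matrices supported on $\{(i,j)\in S_+\times S_-:i<j\}$. For $Z\in\mathcal Z_\ell$ we have $Z^2=0$. Put
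\[
W(Z)=(I-Z)\spn(e_j:j\in S_-).
\]
This is the restriction of a chart of the Grassmannian, so it is bi-Lipschitz on bounded sets. Its image lies in $\Omega(E,\ell)$ and is dense there. Indeed, a plane in $\Omega(E,\ell)$ has a basis $(w_j)_{j\in S_-}$ with $w_j\in E_j$. After a small perturbation the $j$th coordinate of each $w_j$ is nonzero, and column reduction gives the form $W(Z)$. By compactness we can fix, once and for all, finitely many coordinate cubes in each $\mathcal Z_\ell$ such that
\begin{equation}\label{eq:cubes}
\text{every ball of radius $2\eta$ centered in $\Omega(E,\ell)$ contains the image of one of the cubes.}
\end{equation}
If $\delta(\ell)=0$, a cube is a point, of measure $1$.

Now consider an interval on which a template $\ff$ is linear. In its interior the gaps and the paths $\lo\leq\up$ are constant. Let
\[
Q=\{q:\lo(q)=\up(q)\},
\]
and call $(p,r]$ a \emph{block} if $p<r$ are consecutive elements of $Q$. Between consecutive gaps, $\up$ has $a$ increments $1$ followed by $b$ increments $0$. By \eqref{eq:paths}, if $a,b\geq1$ these indices form one block, which we call \emph{mixed}. Otherwise they split into blocks of length one, and the corresponding $f_i$ all have slope $\frac1m$ or all have slope $-\frac1n$. So the $f_i$ coincide within each block, and
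\begin{equation}\label{eq:slope}
F_q'=\kappa\up(q)-q/n\qquad\text{for all }q\in Q.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\Lambda$ be a lattice in $\R^d$ and $V$ an $\up$-adapted $\Lambda$-rational flag, such that $\Lambda_{p,r}$ is $K$-round for every block $(p,r]$. Suppose that $\tau$ is large enough in terms of $K$. Then there is a $6\beta$-separated set of $\gtrsim\beta^{-\delta(\up)}$ matrices $X$ with $\|X\|\leq1$, for each of which the lattice $\Lambda'=g_\tau u_X\Lambda$ has an $\lo$-adapted rational flag $V'$ with the following properties.
\begin{itemize}
\item[(a)] If $q\in Q$, then $V_q'=g_\tau u_XV_q$ and $\log\|V_q'\|=\log\|V_q\|+\tau F_q'+O(1)$.
\item[(b)] If $(p,r]$ is a block and $p<q<r$, then
\[
\log\|V_q'\|=\frac{r-q}{r-p}\log\|V_p'\|+\frac{q-p}{r-p}\log\|V_r'\|+O(1).
\]
\end{itemize}
None of the implied constants depends on $K$.
\end{lemma}
\begin{proof}
\emph{The candidates.} Choose an orthogonal map $R$ taking $E$ to $V$. By \eqref{eq:cubes}, there is a cube $\mathcal C\subset\mathcal Z_{\up}$ in our finite list such that $RW(Z)$ is within $3\eta$ of $\LL$ for all $Z\in\mathcal C$. Define $X=X(Z)$ by $RW(Z)=u_{-X}\LL$. Then $\|X\|\leq1$ and $\|X(Z)-X(Z')\|\gtrsim\|Z-Z'\|$. For $q\in Q$ put $V_q'=g_\tau u_XV_q$. Since $g_\tau\LL=\LL$,
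\begin{equation}\label{eq:meet}
\dim(V_q'\cap\LL)=\dim(E_q\cap W(Z))\geq q-\up(q)=q-\lo(q)\qquad(q\in Q).
\end{equation}

\emph{A triangular model.} Let $G$ be the diagonal matrix with entries $e^{\tau/m}$ on $S_+$ and $e^{-\tau/n}$ on $S_-$, where $S_\pm$ come from $\up$. Let $T=G(I+Z)$. The maps $u_XR$ and $I+Z$ are bounded, with bounded inverses. They send $W(Z)$ to the subspaces contracted by $g_\tau$ and $G$ respectively. So for every $v\in\R^d$,
\[
\|g_\tau u_XRv\|\asymp e^{\tau/m}\dist(v,W(Z))+e^{-\tau/n}\|v\|\asymp\|Tv\|.
\]
Thus $g_\tau u_XRT^{-1}$ is bounded, with bounded inverse. It takes $TR^{-1}\Lambda$ to $\Lambda'$. As $T$ is upper triangular, it also takes $E_q$ to $V_q'$ for $q\in Q$. Up to bounded factors, we may therefore compute covolumes and roundness in $TR^{-1}\Lambda$ with the flag $E$. The determinant of $T$ on $E_q$ is $\exp(\tau(\kappa\up(q)-q/n))$, so \eqref{eq:slope} gives (a).

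\emph{The choice of matrices.} For a mixed block $(p,r]$, the map induced by $T$ on $E_r/E_p\cong\R^a\times\R^b$ is the one in Lemma \ref{lem:round}. Here $Y$ is an $a\times b$ submatrix of $Z$, and it is uniformly distributed in a cube when $Z$ is uniformly distributed in $\mathcal C$. Only finitely many cubes occur, and lattices of rank one are $1$-round. So for a set of $Z$ filling at least half of $\mathcal C$, the lattice $\Lambda'_{p,r}$ is $O(1)$-round for every block. Take a maximal $6\beta$-separated subset of the corresponding matrices $X(Z)$. By comparing volumes in $\mathcal C$, it has $\gtrsim\beta^{-\delta(\up)}$ elements. Fix one of them.

\emph{Completing the flag.} We first extend $(V_q')_{q\in Q}$ to a real flag $\tilde V$. In each block $(p,r]$, go from $V_p'$ to $V_r'$ by adjoining one vector at a time, taking it from $V_r'\cap\LL$ for as long as possible. By \eqref{eq:meet} and \eqref{eq:paths},
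\[
\dim(\tilde V_q\cap\LL)\geq\min\big(q-\lo(p),\ r-\lo(r)\big)=q-\lo(q)\qquad(p\leq q\leq r).
\]
That is, $\LL\in\Omega(\tilde V,\lo)$.

We now make this flag rational. Let $v_1,\dots,v_d$ be orthonormal with $\tilde V_q=\spn(v_1,\dots,v_q)$, and let $M$ be large. For each block $(p,r]$ put $\nu=\|\Lambda'_{p,r}\|^{1/(r-p)}$. By roundness, for $p<i\leq r$ we can choose $w_i\in\Lambda'_{p,r}$ with
\[
w_i/(M\nu)=v_i+O(1/M).
\]
The spaces $V_q'=\spn(w_1,\dots,w_q)$ agree with the earlier ones for $q\in Q$. They are $\Lambda'$-rational, because $V_q'=V_p'+\spn(w_{p+1},\dots,w_q)$ for $p<q\leq r$. Gram--Schmidt orthonormalization gives an orthogonal map, within $O(1/M)$ of the identity, that takes $\tilde V$ to $V'$. It takes $\LL$ into $\Omega(V',\lo)$. So $V'$ is $\lo$-adapted for a suitable $M=M(m,n)$.

Finally, $\|V_q'\|/\|V_p'\|$ is the covolume of $\Lambda'_{p,r}\cap\spn(w_{p+1},\dots,w_q)$. All minima of this lattice are $\gtrsim\nu$ by roundness, and $\lesssim\nu$ because it contains $w_{p+1},\dots,w_q$. Hence $\|V_q'\|/\|V_p'\|\asymp\nu^{q-p}$, which is (b).
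\end{proof}

\subsection{Uniform error bounds}
By Lemma \ref{lem:reduction}, we may assume that $\ff$ is coherent, that $\ff(0)=0$, and that $\ff$ is linear on each \emph{step} $[k\tau,(k+1)\tau]$. Let $Q_k$ be the set $Q$ of the $k$th step.

We build a tree. A node of level $k$ consists of a matrix $A_k=\sum_{i<k}\beta^iX_i$ with all $\|X_i\|\leq1$, and an $\up_{k\tau}$-adapted flag $V^k$ that is rational for $\Lambda_k=g_{k\tau}u_{A_k}\Z^d$. We require that the errors
\[
\xi_q(k)=\log\|V_q^k\|-F_q(k\tau)
\]
satisfy
\begin{equation}\label{eq:barrier}
|\xi_q(k)|\leq C_0\,q(d-q)\qquad(0\leq q\leq d),
\end{equation}
where $C_0=C_0(m,n)$ is chosen below. Note that $\xi_0=\xi_d=0$ automatically. The root is $A_0=0$, with the flag generated by $e_d,e_{d-1},\dots,e_1$. Its errors vanish. It is adapted to every path, since $\dim(V_q^0\cap\LL)=\min(q,n)$.

Consider a node of level $k$. The $f_i(k\tau)$ coincide within each block of step $k$. So by \eqref{eq:barrier} and Lemma \ref{lem:minima}, the block lattices of $\Lambda_k$ are $K$-round, with $K$ depending only on $C_0$, $m$ and $n$. Take $\tau$ large enough for Lemma \ref{lem:step} to apply with this $K$. Each matrix $X_k=X$ provided by that lemma gives a child
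\[
A_{k+1}=A_k+\beta^kX_k,\qquad V^{k+1}=V'.
\]
By \eqref{eq:comm}, $\Lambda_{k+1}=g_\tau u_{X_k}\Lambda_k$, so the new flag is $\Lambda_{k+1}$-rational. It is $\up_{(k+1)\tau}$-adapted by coherence \eqref{eq:coherent}. It remains to check \eqref{eq:barrier} at level $k+1$.

If $A$ is the matrix of a descendant of the node $A_i$, or a limit of such matrices, then \eqref{eq:comm} gives
\begin{equation}\label{eq:shadow}
g_{i\tau}u_A=u_X\,g_{i\tau}u_{A_i}\qquad\text{with }\|X\|\leq2.
\end{equation}

\begin{claim}\label{claim:drift}
There is $C_1=C_1(m,n)$, independent of $C_0$, such that for large $\tau$, if $q\in Q_j\cap\dots\cap Q_k$ then $|\xi_q(k+1)-\xi_q(j)|\leq C_1$.
\end{claim}
\begin{proof}
By Lemma \ref{lem:step}(a), there is one $\Z^d$-rational subspace $U$ with $V_q^i=g_{i\tau}u_{A_i}U$ for $j\leq i\leq k+1$. Apply Lemma \ref{lem:growth} to $u_{A_{k+1}}U$ with $\sigma=0$, and use \eqref{eq:shadow}. We get
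\[
\xi_q(i)=(\varphi-F_q)(i\tau)+O(1)\qquad(j\leq i\leq k+1),
\]
where $\varphi$ is piecewise linear, with at most $d$ corners and with slopes in $\kappa\Z-q/n$. By Lemma \ref{lem:step}(a) again, $\varphi-F_q$ changes by $O(1)$ across each of the steps $j,\dots,k$. If $\varphi$ is linear on a step, this change lies in $\kappa\tau\Z$ by \eqref{eq:slope}, so it is zero when $\tau$ is large. At most $d$ steps remain.
\end{proof}

Let $C_2$ be the implied constant in Lemma \ref{lem:step}(b), and set $C_0=C_1+C_2$. Suppose that $q\notin Q_{j-1}$, where $1\leq j\leq k+1$, and let $(p,r]$ be the block of step $j-1$ that contains $q$. The function $i\mapsto F_i(j\tau)$ is affine on $[p,r]$. So if \eqref{eq:barrier} holds for $\xi_p(j)$ and $\xi_r(j)$, then Lemma \ref{lem:step}(b) gives
\begin{equation}\label{eq:birth}
\begin{split}
|\xi_q(j)|&\leq C_0\Big(\frac{r-q}{r-p}\,p(d-p)+\frac{q-p}{r-p}\,r(d-r)\Big)+C_2\\
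&=C_0\big(q(d-q)-(q-p)(r-q)\big)+C_2\ \leq\ C_0\,q(d-q)-C_1.
\end{split}
\end{equation}
The final bound also holds for $j=0$ and all $0<q<d$, since $\xi_q(0)=0$.

Now let $0<q<d$. If $q\in Q_k$, take the least $j\geq0$ with $q\in Q_j\cap\dots\cap Q_k$. Then \eqref{eq:birth} applies at level $j\leq k$, and Claim \ref{claim:drift} gives \eqref{eq:barrier} for $\xi_q(k+1)$. Once this is known for all indices in $Q_k$, we can apply \eqref{eq:birth} with $j=k+1$ to the indices $q\notin Q_k$. This proves \eqref{eq:barrier} and completes the construction. The constants were chosen in the order $C_1,C_2$, then $C_0$, then $K$. So the construction works for all $\tau\geq\tau_0(m,n)$.

\subsection{The limit set}
Let $\mathcal K$ be the nonempty compact set of limits $A=\sum\beta^kX_k$ along branches of the tree. For $A\in\mathcal K$, Lemma \ref{lem:minima}, \eqref{eq:barrier} and \eqref{eq:shadow} give $\hh_A(k\tau)=\ff(k\tau)+O(1)$. Both functions are Lipschitz, so
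\[
\hh_A=\ff+O(\tau).
\]
Let $\mu$ be the probability measure on $\mathcal K$ obtained by dividing the mass of each node equally among its children. If two branches first differ at $X_j$, their limits are at distance at least $\beta^j(6\beta-4\beta)=2\beta^{j+1}$. So all points of $\mathcal K\cap B(A,\beta^k)$ descend from one node of level $k$, and
\[
\mu(B(A,\beta^k))\leq\prod_{j<k}O\big(\beta^{\delta(\ff,j\tau)}\big)\leq\beta^{\,k(\Delta(\ff,k\tau)-O(1/\tau))}.
\]
Since $\delta(\ff,\cdot)$ is bounded, $\underline\delta(\ff)$ and $\overline\delta(\ff)$ can be computed along the times $k\tau$. The mass distribution principle gives
\[
\HD\mathcal K\geq\underline\delta(\ff)-O(1/\tau),\qquad\PD\mathcal K\geq\overline\delta(\ff)-O(1/\tau).
\]
Taking $\tau$ to be a large constant multiple of $1/\epsilon$ proves Theorem \ref{thm:VP}(i). \qed

\section{Proof of Theorem \ref{thm:VP}, upper bound}\label{sec:upper}

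We attach a template to each matrix, and count the cubes that contain matrices whose templates have small contraction rate. The count at one scale is as follows.

\begin{lemma}\label{lem:cover}
Let $V$ be a flag, $\ell$ a path, and $\beta>0$ small. Consider the matrices $X\in[0,1]^{m\times n}$ such that, for every $q$, the space $u_XV_q$ has a subspace of dimension $q-\ell(q)$ on which $\|v^+\|\leq\beta\|v^-\|$. They can be covered by $O(\beta^{-\delta(\ell)})$ balls of radius $\beta$.
\end{lemma}
\begin{proof}
Let $j_1<\dots<j_n$ be the elements of $S_-$, so that $j_a-\ell(j_a)=a$. Let $\mathcal F$ be the set of orthonormal frames $(v_1,\dots,v_n)$ with $v_a\in V_{j_a}$. Given the earlier vectors, $v_a$ ranges over a sphere of dimension $j_a-a=\ell(j_a)$. So $\mathcal F$ is a compact smooth manifold of dimension $\delta(\ell)$, and up to isometry it depends only on $\ell$. It is therefore a union of $O(\beta^{-\delta(\ell)})$ pieces of diameter at most $\beta$.

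For $X$ as in the statement, $V_{j_a}$ has an $a$-dimensional subspace on which $\|v^++Xv^-\|\leq\beta\|v\|$. Choose in it a unit vector $v_a$ orthogonal to $v_1,\dots,v_{a-1}$. This gives a frame in $\mathcal F$. Let $P^\pm$ be the matrices with columns $v_a^\pm$, so that $\|P^++XP^-\|\lesssim\beta$. For a unit vector $y\in\R^n$,
\[
1\leq\|P^+y\|+\|P^-y\|\lesssim\beta+\|P^-y\|.
\]
Hence $P^-$ has bounded inverse. If the frames of $X$ and $X'$ lie in the same piece, then $\|(X-X')P^-\|\lesssim\beta$, and so $\|X-X'\|\lesssim\beta$.
\end{proof}

Take $\tau\geq1$ large, with $1/\beta$ an integer. By periodicity it suffices to consider $A\in[0,1)^{m\times n}$. Divide this set into half-open \emph{cubes of level $k$}, of side $\beta^k$. If $\mathcal C$ is such a cube, then by \eqref{eq:comm} the function $(A,t)\mapsto\hh_A(t)$ varies by $O(\tau)$ on
\begin{equation}\label{eq:box}
\mathcal C\times[k\tau,(k+1)\tau].
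\end{equation}
Let $B$ be a large constant multiple of $\tau$. In particular, let it exceed the oscillation of each $h_{q+1}-h_q$ on each set \eqref{eq:box}.

\subsection{The template of a matrix}
Where $h_q<h_{q+1}$, let $U_q(A,t)$ be the span of the vectors $z\in\Z^d$ with $\|g_tu_Az\|\leq e^{h_q(t)}$. Put also $U_0=\{0\}$ and $U_d=\R^d$. These spaces are nested, and $\dim U_q=q$. They are locally constant in $(A,t)$, because $q$ independent vectors that are shorter than $\lambda_{q+1}$ remain so nearby.

Fix $A$, and apply Lemma \ref{lem:hull} to $\hh_A$. On a component of $I_q$ the space $U=u_AU_q(A,t)$ is constant, and we put
\[
\varphi_q(t)=\log\|U\|+\int_0^t\Big(\kappa L_U(s+\tau)-\frac qn\Big)\,ds,
\]
with the covolume taken in $u_A\Z^d$. Conditions (b) and (c) follow from Lemma \ref{lem:growth}. The minima of $g_t(U\cap u_A\Z^d)$ are the first $q$ minima of $g_tu_A\Z^d$. So the same lemma and Minkowski's theorem give $\varphi_q=H_q+O(\tau)$, which is (a). We obtain a template
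\[
\ff^A=\hh_A+O(\tau).
\]
For each $k$, choose $t\in[k\tau,(k+1)\tau)$ that minimizes $\delta(\ff^A,t)$, and let $\ell_k(A)$ be the path $\up_t$ of $\ff^A$. Then
\begin{equation}\label{eq:score}
\sum_{j<k}\delta(\ell_j(A))\leq k\,\Delta(\ff^A,k\tau).
\end{equation}

\subsection{Counting cubes}

\begin{claim}\label{claim:count}
There is $C_3=C_3(m,n)\geq1$ such that, for every cube $\mathcal C$ of level $k$ and every path $\ell$, the set $\{A\in\mathcal C:\ell_k(A)=\ell\}$ meets at most $C_3\beta^{-\delta(\ell)}$ cubes of level $k+1$.
\end{claim}
\begin{proof}
Write the points of $\mathcal C$ as $A=A_*+\beta^kX$ with $X\in[0,1)^{m\times n}$. Let $V$ be the flag generated by independent vectors that realize the successive minima of $g_{k\tau}u_{A_*}\Z^d$. It suffices to show that if $\ell_k(A)=\ell$, then $X$ satisfies the condition of Lemma \ref{lem:cover} for $V$ and $\ell$.

Let $t$ be the time used to define $\ell_k(A)$, and let $q$ be a gap of $\ff^A$ at $t$. Then $t\in I_q$. By the choice of $B$, the space $U_q$ is defined on the whole connected set \eqref{eq:box}, and so is constant there. By \eqref{eq:comm},
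\[
u_XV_q=g_{k\tau}U,\qquad\text{where }U=u_AU_q(A,t).
\]
Moreover $\ell(q)=L_U(t+\tau)$. So $U$ has a subspace of dimension $q-\ell(q)$ on which $\|v^+\|\leq e^{-\kappa(t+\tau)}\|v^-\|$. Since $t\geq k\tau$, its image under $g_{k\tau}$ satisfies $\|v^+\|\leq\beta\|v^-\|$, as required.

If $q$ lies between consecutive gaps $p<r$, then \eqref{eq:paths} gives $q-\ell(q)=\max(p-\ell(p),\,q-\ell(r))$. In this case use either the subspace found for $p$, or the intersection of $u_XV_q$ with the subspace found for $r$.
\end{proof}

By induction, the matrices with prescribed paths $\ell_0,\dots,\ell_{k-1}$ meet at most $\prod_{j<k}C_3\beta^{-\delta(\ell_j)}$ cubes of level $k$. There are at most $2^d$ paths. So by \eqref{eq:score}, for $s>0$ the set
\[
\mathcal E_k=\{A\in[0,1)^{m\times n}:\Delta(\ff^A,k\tau)\leq s\}
\]
meets at most $\beta^{-k(s+\theta)}$ cubes of level $k$, where $\theta=\log(2^dC_3)/(\kappa\tau)$.

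If $\underline\delta(\ff^A)<s$, then $A\in\mathcal E_k$ for infinitely many $k$. The set of such $A$ has Hausdorff dimension at most $s+\theta$, because $\sum_k\beta^{-k(s+\theta)}\beta^{ks'}$ converges for every $s'>s+\theta$. If $\overline\delta(\ff^A)<s$, then $A\in\bigcap_{k\geq j}\mathcal E_k$ for some $j$. Each of these intersections has upper box dimension at most $s+\theta$, so their union has packing dimension at most $s+\theta$.

Choose $\tau\asymp1/\epsilon$ so that $\theta\leq\epsilon$. If $c$ is large enough, then every $A\in\DD(\cS)$ has $\ff^A\in\NN(\cS,c/\epsilon)\cap\TT$. Letting $s$ decrease to the relevant supremum proves Theorem \ref{thm:VP}(ii). \qed

\end{document}
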